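# Quantum anomaly makes free fall around rotating black holes chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the conformal anomaly strengthens the chaos of a particle held near a static black hole by an external trap. In this work we prove that, once the black hole rotates, the anomaly creates chaos without any external force. We use the exact rotating black hole sourced by the type A anomaly. For every nonzero spin and every positive anomaly coefficient with a regular horizon, the bound timelike geodesics contain Smale horseshoes and admit no analytic analogue of the Carter constant. Neither parameter is assumed small. The Poincaré section is controlled by a reflection amplitude, which we show to be nonzero by continuing it analytically to the horizon. We also determine the Lyapunov exponent of chaotic orbits near the separatrix. For counter-rotating orbits and $Q^2\le M^2/2$, its limiting value increases strictly with the anomaly coefficient.

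## 1. Introduction:

The orbit of a small body is one of the most direct probes of a black hole geometry. In the Kerr–Newman spacetime, geodesics are integrable because of the Carter constant [1], and models of extreme mass ratio inspirals (EMRI) rely on this fact. Chaos appears when other forces act. In particular, a particle held close to a horizon by an external potential can move chaotically [2,3], and quantum corrections to the metric can strengthen the effect [4].

One quantum correction that does not depend on the quantum state is the conformal anomaly [5]. The back-reaction of its type A part was solved for static black holes by Cai, Cao and Ohta [6], and for rotating ones by Fernandes [7].

An and Zhang [8] studied the static solution with two probes: Poincaré sections of a particle in a harmonic trap, and the Lyapunov exponent of a charged particle at an unstable equilibrium. For the parameter values they examined, both probes indicated that the anomaly enhances chaos. They later computed the waveforms of the trapped orbits [9]. However, geodesics of a spherical metric are integrable. The chaos in those sections needs the trap and already occurs without the anomaly [3]. It remains to be decided whether the anomaly can itself make a freely falling body chaotic.

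The rotating solution is the natural place to look. Its shadow [10], EMRI waveforms [11] and accretion disks [12] have been studied, and Ref. [10] notes that its geodesic Hamiltonian does not separate. For other non-circular metrics, resonant islands and chaos have been found numerically [13,14]. Ref. [13] treats a phenomenological metric of the same Kerr–Schild form, and argues that non-circularity obstructs a Carter constant. Analytic results on chaos near black holes usually use the Melnikov method and need a small perturbation [15,16]. To our knowledge, chaotic geodesics have not been established in the spacetime of Ref. [7] for any value of its parameters.

In this work we establish them for all nonzero spins and all positive anomaly coefficients. We use a criterion of Lerman [17], developed further in Refs. [18–20], which reduces the question to a one-dimensional scattering problem. Scattering and analytic continuation were combined by Grotta Ragazzo [19], and variational equations were used to prove non-integrability of a spacetime in Ref. [21]. The new step is to continue the family of homoclinic orbits all the way to the horizon. There the anomaly produces an Eckart potential [22], which always reflects.

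The paper is arranged as follows. Sec. 2 introduces the black hole. Sec. 3 proves that the Poincaré section contains a horseshoe (Theorem 1). Sec. 4 treats the Lyapunov exponent (Theorem 2), and Sec. 5 concludes. We set $G=c=\hbar=1$.

## 2. Rotating black hole with conformal anomaly correction:

The type A anomaly is $\langle T^\mu{}_\mu\rangle=-(\alpha_c/8\pi)E_4$, where $E_4$ is the Gauss–Bonnet scalar and $\alpha_c>0$. The rotating solution of the semiclassical Einstein equation found in Ref. [7] is

$$
\begin{aligned}
ds^2={}&-\Big(1-\frac{\mu}{\Sigma}\Big)(dv-a\sin^2\theta\,d\varphi)^2+\Sigma\,(d\theta^2+\sin^2\theta\,d\varphi^2)\\
&+2(dv-a\sin^2\theta\,d\varphi)(dr-a\sin^2\theta\,d\varphi).
\end{aligned}\tag{1}
$$

Here $\Sigma=r^2+a^2\cos^2\theta$, and $\mu(r,\theta)$ is the root of

$$
\mu-2\alpha_c\,\frac{r^2-3a^2\cos^2\theta}{\Sigma^3}\,\mu^2=2Mr-Q^2\tag{2}
$$

that stays finite as $\alpha_c\to0$. The mass is $M>0$, the spin is $a$, and $Q$ is the $U(1)$ charge of the conformal field theory. We use the normalization of Ref. [8]; the coupling of Ref. [7] is $2\alpha_c$. For $\alpha_c=0$ the metric is Kerr–Newman, and for $a=0$ it is the static black hole of Refs. [6,8].

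Put $u=1/r$. On the equator $\mu=r^2\psi(u)$, with

$$
\psi-2\alpha_cu^2\psi^2=2Mu-Q^2u^2,\tag{3}
$$

$$
s\equiv1-4\alpha_cu^2\psi=\sqrt{1-8\alpha_cu^2(2Mu-Q^2u^2)}.
$$

Let $\Delta=r^2+a^2-\mu$ and $y=\theta-\pi/2$. Expanding Eq. (2) gives

$$
\Delta=r^2D(u)+B(u)y^2+O(y^4),
$$

$$
D=1-\psi+a^2u^2,\qquad B=\frac{12\alpha_ca^2u^2\psi^2}{s}.\tag{4}
$$

The function $B$ needs both rotation and anomaly. It is the source of the chaos.

Our only assumption is that the equator has a regular horizon, at $r_h=1/u_h$:

**(H)** $D$ has a first positive zero $u_h$, with $d\equiv-D'(u_h)>0$, and $s>0$ on $[0,u_h]$.

The condition on $s$ places the curvature singularity $s=0$ behind the horizon. The condition $d>0$ is automatic when $a\ne0$ and the horizon is smooth and mirror symmetric. Indeed, the event horizon $r=r_H(\theta)$ obeys $r_H'^2+\Delta=0$ [7]. Inserting $r_H=r_h+c_2y^2+\dots$ gives $4c_2^2+d\,c_2+B(u_h)=0$, which excludes $d=0$. We do not require $|a|\le M$.

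We will also need $\psi$ at negative $u$. There $s\ge1$, so $\psi$ and $B$ are analytic on $[-u_h,u_h]$.

**Lemma 1.** *On $[-u_h,u_h]$ we have $\psi'>0$. On $(0,u_h]$ we have $\psi>Mu$.*

*Proof.* For any constant $c$, Eq. (3) gives

$$
c-2Mu+(Q^2-2\alpha_cc^2)u^2=(c-\psi)\,[1-2\alpha_cu^2(c+\psi)].
$$

So $\psi-c$ has at most two zeros, counted with multiplicity.

We have $\psi'(0)=2M$ and $\psi'(u_h)=d+2a^2u_h$, both positive. Suppose $\psi'$ has a first zero $u_0\in(0,u_h)$, and take $c=\psi(u_0)$. Then $\psi-c$ has a double zero and no other, so it keeps its sign. But $\psi(0)<c<1+a^2u_0^2\le\psi(u_h)$, a contradiction. Hence $\psi'>0$ on $[0,u_h]$.

Differentiating Eq. (3) gives

$$
us\,\psi'=2(\psi-Mu),\tag{5}
$$

so $\psi>Mu$ on $(0,u_h]$. It follows that $4\alpha_cMu_h^3<1-s(u_h)<1$.

If $\psi'(-x)=0$ for some $x>0$, then Eqs. (5) and (3) give $2\alpha_cM^2x^3=M+Q^2x$. Thus $2\alpha_cMx^3\ge1$, which forces $x>u_h$. ∎

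In particular $\psi\le0$ and $D\ge1$ on $[-u_h,0]$.

## 3. Poincaré section of the rotating anomaly corrected black hole:

A geodesic has three constants: $E=-p_v$, $L=p_\varphi$ and $\mathcal H=\frac12g^{\mu\nu}p_\mu p_\nu=-m^2/2$. At fixed $E$ and $L$, the function $\mathcal H$ is an analytic Hamiltonian with two degrees of freedom, $r$ and $\theta$. The mass shell is

$$
\Delta p_r^2-2[(r^2+a^2)E-aL]p_r+p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2+m^2\Sigma=0.\tag{6}
$$

Half of the left side generates the motion in Mino time $\tau$ [23], for which the affine parameter advances by $\Sigma\,d\tau$. A dot denotes $d/d\tau$. Define

$$
\begin{gathered}
J=L-aE,\qquad \omega^2=L^2+a^2(m^2-E^2),\\
P=E-aJu^2,\qquad N=m^2+J^2u^2,\\
Z=(1+a^2u^2)N-P^2=m^2-E^2+\omega^2u^2 .
\end{gathered}
$$

The equatorial plane is invariant, and on it

$$
\dot u^2=F(u)\equiv P^2-DN=\psi N-Z,\qquad p_r=\frac{P-\dot u}{D}.\tag{7}
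$$

A small vertical displacement from an equatorial orbit obeys

$$
\ddot y+\big[\omega^2+B(u)\,p_r^2\big]\,y=0.\tag{8}
$$

**Circular orbits.** For $u_c\in(0,u_h]$ let $D_c=D(u_c)$ and $V=\sqrt{u_c\psi'(u_c)/2}$, and choose

$$
J=\frac{V}{u_c}-a,\qquad E=D_c+aJu_c^2,\qquad m^2=D_c-J^2u_c^2.\tag{9}
$$

At $u=u_c$ we then have $P=N=D_c$ and $D'=-2u_cJ(J+2a)$, so $F=F'=0$. This is a circular orbit, with the momentum scaled so that $p_r=1$. It is future directed whenever $m^2>0$. Since $\dot\varphi=V/u_c>0$, it co-rotates for $a>0$ and counter-rotates for $a<0$. Both signs are treated together.

The condition $F'(u_c)=0$ and one more derivative give

$$
\omega^2=\frac{V^2D_c}{u_c^2}+J^2\psi(u_c),\tag{10}
$$

$$
\nu^2\equiv\frac{F''(u_c)}2=4J^2V^2-D_c\Big(\frac{V^2}{u_c^2}-\frac{\psi''(u_c)}2\Big).\tag{11}
$$

At $u_c=u_h$, the relations $d=2u_hJ(J+2a)>0$ and $J+a>0$ force $J>0$. Thus

$$
\nu=2JV>0,\qquad d=2aJu_h+\nu\qquad(u_c=u_h).\tag{12}
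$$

Consequently $\omega^2>0$ for all $u_c\in(0,u_h]$.

**Homoclinic loops.** In Kerr, each bound unstable circular orbit has a homoclinic orbit [24]. We need the corresponding family here, continued up to the horizon.

**Lemma 2.** *There are $0<u_I<u_b<u_h$ with the following properties. For $u_c\in(u_I,u_h]$ we have $\nu^2>0$, and $F$ has a simple zero $u_1\in[-u_c,u_c)$ with $F>0$ on $(u_1,u_c)$. For $u_c\in(u_I,u_b)$ we also have $E^2<m^2$ and $u_1>0$.*

*Proof.* First let $u_c<u_h$. The combination

$$
I\equiv JP+aN=JE+am^2=D_cV/u_c
$$

is a positive constant. Hence $P$ and $N$ have no common zero, even for complex $u$. Also $(Z/N)'=2uI^2/N^2$.

Consider the polynomial

$$
\Pi(u)=ZN-2\alpha_cu^2Z^2-(2Mu-Q^2u^2)N^2,\tag{13}
$$

of degree at most six. By Eq. (3), $\Pi=-F\,[N-2\alpha_cu^2(Z+\psi N)]$. So every zero of $F$ is a root of $\Pi$ with at least the same multiplicity. We have $\Pi(0)=m^2(m^2-E^2)$, and $\Pi=-2\alpha_cu^2P^4$ at any zero of $N$.

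For $\eta>0$,

$$
\operatorname{Im}\Pi(i\eta)=-2M\eta\,N(i\eta)^2\le0,
$$

and $\Pi(i\eta)\neq0$ by the preceding remarks. So $\arg\Pi(i\eta)$ stays in $[-\pi,0]$.

Let $n_+$ and $n_-$ count the roots in the open right and left half planes. As $\eta$ runs from $0^+$ to $\infty$, the argument changes by $\frac\pi2(n_--n_+)$. Therefore $n_+\le n_-+2$, and $n_+\le n_-$ if $\Pi(0)<0$. Moreover $n_++n_-\le6$, and $n_++n_-\le5$ if $\Pi(0)=0$. We obtain

$$
n_+\le4,\qquad\text{and}\quad n_+\le3\ \text{ if }\ \Pi(0)\le0.\tag{14}
$$

Take $u_+$ slightly larger than $u_h$. There $D<0$ and $N>0$, so $F(u_+)>0$. We count the zeros of $F$ in $(0,u_+)$ with multiplicity.

*Case $E^2<m^2$.* Here $F(0)<0$, so the number of zeros is odd. By Eq. (14) it is three. If $\nu^2>0$, the zero other than $u_c$ is simple and lies in $(0,u_c)$. This is $u_1$.

*Case $E^2\ge m^2$.* Here $F>0$ for small $u>0$. (If $E^2=m^2$, then $m^2>0$ because $I\neq0$, and $F'(0)=2Mm^2$.) So the number of zeros is even. It is also at most three:

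- For $m^2\ge0$ this follows from Eq. (14), since $\Pi(0)\le0$.
- For $m^2<0$, $N$ vanishes at some $u_0\in(0,u_c)$, and $F=P^2-DN>0$ on $[0,u_0]$. Since $\Pi(0)>0>\Pi(u_0)$, one of the at most four positive roots of $\Pi$ is not a zero of $F$.

Hence the double zero $u_c$ is the only one. This gives $\nu^2>0$ and $F>0$ on $(0,u_c)$.

In this second case we also have $F(0)\ge0$ and $F(-u_c)=[\psi(-u_c)-\psi(u_c)]D_c<0$. At any zero of $F$ in $[-u_c,0]$, the relation $DN=P^2$ gives $N>0$. Lemma 1 then gives

$$
F'=N\,\big(\psi'-2uI^2/N^2\big)>0 .
$$

So there is exactly one such zero, and it is simple. This is $u_1$.

For $u_c=u_h$ we have explicitly

$$
F=J^2(u_h^2-u^2)\,[a^2(u_h^2-u^2)+D(u)],
$$

and $u_1=-u_h$ has the required properties.

Finally, $\nu^2\simeq-M/u_c$ as $u_c\to0$, while $\nu^2>0$ at $u_h$. Let $u_I$ be the largest zero of $\nu^2$ in $(0,u_h)$. The second case implies $\nu^2>0$, so $E^2<m^2$ at $u_I$. Since $m^2<0$ at $u_h$, there is a first $u_b>u_I$ at which $E^2=m^2$. ∎

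The radii $1/u_I$ and $1/u_b$ are those of the innermost stable and the marginally bound circular orbits.

For $u_c\in(u_I,u_h]$, let $u(\tau)$ be the solution of $\ddot u=F'/2$ with $u(0)=u_1$ and $\dot u(0)=0$. It tends to $u_c$ as $\tau\to\pm\infty$. For $u_c<u_b$ this loop is a bound timelike geodesic. For $u_c\ge u_b$ it reaches or crosses $u=0$, and $m^2$ may be negative. Those loops serve only for analytic continuation.

Put $x=u_c-u$. Since $F/x^2$ is positive on $(u_1,u_c]$ and has a simple zero at $u_1$, the turning point depends analytically on $u_c$. For large $\tau$ the motion obeys $\dot x=-\nu x\,(1+O(x))$, with a right side analytic in $x$ and $u_c$. This scalar equation is analytically linearizable. So for large $|\tau|$, $x$ is an analytic function of $e^{-\nu|\tau|}$ and $u_c$, and

$$
x(\tau)=x_0e^{-\nu|\tau|}\big[1+O(e^{-\nu|\tau|})\big],\qquad x_0>0,\tag{15}
$$

locally uniformly for $u_c\in(u_I,u_h]$.

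**The criterion for chaos.** Let $u_c<u_h$. At both ends of the loop $p_r\to1$, so the frequency in Eq. (8) tends to

$$
k=\sqrt{\omega^2+B(u_c)}>0 .
$$

Let $y_L$ be the solution asymptotic to $e^{ik\tau}$ as $\tau\to-\infty$. Then

$$
y_L\simeq Ae^{ik\tau}+\beta e^{-ik\tau}\quad(\tau\to+\infty),\qquad|A|^2-|\beta|^2=1.\tag{16}
$$

One passage along the loop maps the complex amplitude $c$ of a real vertical oscillation to $Ac+\bar\beta\bar c$. This scattering map is a rotation exactly when $\beta=0$. Changing from Mino time to the affine parameter only composes it with rotations.

For $u_c\in(u_I,u_b)$ the circular orbit is a saddle-center of $\mathcal H$, with eigenvalues $\pm\nu u_c^2$ and $\pm iku_c^2$. We use the following published result.

**Lerman's theorem** ([17]; see also [18–20]). *Let a real analytic Hamiltonian system with two degrees of freedom have a saddle-center with a homoclinic loop. Suppose that the linear scattering map along the loop is not a rotation of the center plane. Then every sufficiently small periodic orbit on the center manifold has, within its energy level, transverse homoclinic orbits close to the loop.*

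The picture on a Poincaré section across the loop is simple. To leading order, and in suitable coordinates, the stable manifold of the periodic orbit cuts the section in a circle. The unstable manifold cuts it in a concentric ellipse of equal area, with axes rescaled by $|A|\pm|\beta|$. If $\beta\ne0$, the two curves cross transversally at four points.

**Reflection at the horizon.** It remains to show that $\beta$ does not vanish.

**Lemma 3.** *If $a\neq0$, then $\beta$ is analytic in $u_c\in(u_I,u_h)$ and is not identically zero.*

*Proof.* Write $W(\tau)=B(u)p_r^2$. Let $y_R$ be the solution of Eq. (8) asymptotic to $e^{ik\tau}$ as $\tau\to+\infty$. Then $2ik\beta=y_L\dot y_R-\dot y_Ly_R$.

For $u_c$ in a small complex neighborhood of any point of $(u_I,u_h)$, the function $W-B(u_c)$ is analytic in $u_c$. It decays exponentially in $|\tau|$, at a rate larger than $2|\operatorname{Im}k|$. The Volterra series for $y_L$ on $\tau\le0$ and for $y_R$ on $\tau\ge0$ therefore converge uniformly, so $\beta$ is analytic.

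Now set $u_c=u_h-\epsilon$ and let $\epsilon\to0^+$. All $O$-terms below are uniform in $\epsilon$.

*Step 1: the potential.* Write $D(u)=(x+\epsilon)\tilde D(u)$, where $\tilde D>0$ is analytic and $\tilde D(u_h)=d$. Eq. (7) becomes

$$
p_r=1+\frac{x}{x+\epsilon}\,q,\qquad q=\frac1{\tilde D}\Big(\frac{P-D}{x}-\frac{\dot u}{x}\Big).
$$

The function $q$ is bounded. On each half of the loop it is analytic in $(x,\epsilon)$ near $(0,0)$.

At that point Eq. (12) gives $(P-D)/x=2aJu_h-d=-\nu$. Also $\dot u/x=-\nu$ on the outgoing half $\tau<0$, and $\dot u/x=+\nu$ on the ingoing half $\tau>0$. Hence

$$
q=\begin{cases}O(x+\epsilon),&\tau\le0,\\ p_*-1+O(x+\epsilon),&\tau\ge0,\end{cases}\qquad p_*\equiv1-\frac{2\nu(u_h)}{d}.
$$

Define

$$
T=\frac1\nu\ln\frac{x_0}{\epsilon},\qquad z=\frac1{1+e^{\nu(\tau-T)}} .
$$

By Eq. (15), $x/(x+\epsilon)=z+O(e^{-\nu\tau})$ for $\tau\ge0$. Therefore

$$
W=\begin{cases}B(u_c)+O(e^{\nu\tau}),&\tau\le0,\\ B(u_c)\,[1+(p_*-1)z]^2+O(e^{-\nu\tau}),&\tau\ge0.\end{cases}\tag{17}
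$$

The potential thus has one part at finite $\tau$ and a step at $\tau\approx T$. The step recedes to infinity as $\epsilon\to0$.

*Step 2: the step reflects.* Without the error term, Eq. (8) for $\tau\ge0$ is Eckart's equation [22],

$$
\ddot y+\big[k^2(1-z)+k_*^2z-\nu^2\gamma\,z(1-z)\big]y=0,\tag{18}
$$

where

$$
k_*^2=\omega^2+B(u_c)p_*^2,\qquad\gamma=\frac{B(u_c)(1-p_*)^2}{\nu^2}.
$$

The constants $k,k_*,\nu,\gamma$ all have positive limits. In particular $\gamma\to4B(u_h)/d^2$, which is positive because $a\ne0$.

Let $\rho(1-\rho)=\gamma$ and $\kappa_\pm=(k_*\pm k)/\nu$. The solution asymptotic to $e^{ik(\tau-T)}$ at $+\infty$ is

$$
y_E=z^{-ik/\nu}(1-z)^{ik_*/\nu}\,{}_2F_1\big(\rho+i\kappa_-,\,1-\rho+i\kappa_-;\,1-2ik/\nu;\,z\big).
$$

The hypergeometric connection formula at $z=1$ gives, for $\tau\le T$,

$$
y_E=A_0e^{ik_*(\tau-T)}+\beta_0e^{-ik_*(\tau-T)}+O(e^{\nu(\tau-T)}),\tag{19}
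$$

with

$$
A_0=\frac{\Gamma(1-2ik/\nu)\,\Gamma(-2ik_*/\nu)}{\Gamma(\rho-i\kappa_+)\,\Gamma(1-\rho-i\kappa_+)},\qquad
\beta_0=\frac{\Gamma(1-2ik/\nu)\,\Gamma(2ik_*/\nu)}{\Gamma(\rho+i\kappa_-)\,\Gamma(1-\rho+i\kappa_-)}.
$$

Because the limit of $\gamma$ is positive, the limit of $\rho$ has $0<\operatorname{Re}\rho<1$. None of the Gamma functions is at a pole, so $\beta_0/A_0$ has a finite nonzero limit.

*Step 3: the rest of the loop cannot cancel the reflection.* The squared frequency in Eq. (18) is at least $\omega^2$, and its total variation is uniformly bounded. The usual energy estimate then bounds the propagators of Eq. (18) uniformly. By Eq. (17) and Gronwall's inequality,

$$
e^{-ikT}y_R=y_E+O(e^{-\nu\tau})\qquad(\tau\ge0),\tag{20}
$$

and the same holds for the derivatives.

Fix $\tau_0>0$ and consider the ratio

$$
\zeta[y]=\frac{\dot y-ik_*y}{\dot y+ik_*y}\bigg|_{\tau=\tau_0},
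$$

which does not depend on the normalization of $y$. For $y_L$ and $y_R$ we have $\operatorname{Im}(\bar y\dot y)=k$, so the denominator has modulus at least $2\sqrt{kk_*}$. Eqs. (19) and (20) give

$$
\zeta[y_R]=-\frac{\beta_0}{A_0}\,e^{2ik_*(T-\tau_0)}+O(e^{-\nu\tau_0})+o(1)\qquad(\epsilon\to0).
$$

Choose $\tau_0$ so that the $O$-term is below half the limit of $|\beta_0/A_0|$. Since $T\to\infty$ continuously, the first term winds forever around a circle. So $\zeta[y_R]$ has no limit.

On $\tau\le\tau_0$, on the other hand, $W$ converges pointwise as $\epsilon\to0$ and obeys the uniform bounds (17). Hence $y_L$ and $\dot y_L$ converge at $\tau_0$, and $\zeta[y_L]$ has a limit.

If $\beta$ vanished identically, $y_L$ and $y_R$ would be proportional for every $\epsilon$. The two ratios would then be equal, a contradiction. ∎

The zeros of $\beta$ are therefore isolated in $(u_I,u_h)$. Returning to the physical range $u_c<u_b$, we reach the main result.

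**Theorem 1.** *Let $\alpha_c>0$ and $a\neq0$, and assume (H). Take any $u_c\in(u_I,u_b)$ outside a discrete set, with $E,L,m$ given by Eq. (9).*

*(i) For every rest mass slightly below $m$, the timelike geodesics with these $E$ and $L$ contain a hyperbolic periodic orbit of the $(r,\theta)$ motion with transverse homoclinic orbits. Their Poincaré map has a Smale horseshoe and positive topological entropy. These geodesics stay outside the horizon and at bounded radius for all time.*

*(ii) Every stationary, axisymmetric constant of motion that is analytic in a connected phase-space neighborhood of the closure of the loop is functionally dependent on $E$, $L$ and $\mathcal H$.*

*Proof.* By Lemmas 2 and 3, Lerman's theorem applies. The quadratic part of $\mathcal H$ on the center plane is positive. So the small periodic orbits lie at slightly larger $\mathcal H$, that is, at slightly smaller rest mass. The Smale–Birkhoff theorem [25] gives the horseshoe. It lies in a small neighborhood of the loop, which is nearly equatorial and has $0<u<u_h$. This proves (i).

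An analytic integral $K$ of the Poincaré map is constant near a transverse homoclinic point [25]. Transversality persists under small changes of $E$, $L$ and $m$. So $dK\wedge dE\wedge dL\wedge d\mathcal H$ vanishes on an open set, and by analyticity on the whole neighborhood. This proves (ii). ∎

In particular, no stationary and axisymmetric Killing tensor of any rank supplies a fourth constant. For $a=0$ the metric is spherical, and for $\alpha_c=0$ it is Kerr–Newman. Within this family, timelike geodesics are therefore integrable **if and only if $a\,\alpha_c=0$**.

## 4. Lyapunov exponent of the rotating anomaly corrected black hole:

We now ask how fast the chaotic geodesics separate, and how the rate depends on the anomaly. In this section $u$ stands for $u_c\in(u_I,u_b)$, and $\vartheta=u\,\partial_u$.

On the circular orbit, Killing time advances at the rate $\dot v=(1+aVu)/u^2$. This is clearly positive for $a\ge0$. For $a<0$ we have $J>0$, and $1+aVu=m^2+JVu+\psi>0$. By Eq. (11), the instability exponent $\lambda=\nu/\dot v$ of the circular orbit is

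$$
\lambda^2=u^2\,\frac{4V^2(V-au)^2-DX}{(1+aVu)^2},\qquad X=2V^2-\vartheta V^2=\tfrac12(2\vartheta-\vartheta^2)\psi.\tag{21}
$$

For Schwarzschild this reduces to the familiar $\lambda^2=Mu^3(6Mu-1)$.

An unstable circular orbit is not itself chaotic, but Theorem 1 allows us to transfer its exponent to orbits that are. Let a periodic orbit of Theorem 1 have Floquet multiplier $\Lambda$ and period $T_v$ in Killing time. As its amplitude shrinks, $\Lambda\to e^{2\pi\nu/k}$ and $T_v\to2\pi\dot v/k$. So $(\ln\Lambda)/T_v\to\lambda$.

For every large $n$, the Smale–Birkhoff construction gives a horseshoe whose orbits make $n$ or $n+1$ turns near the periodic orbit between excursions, in any prescribed order. During each such block, unstable vectors grow by $\Lambda^n$ up to a factor bounded independently of $n$. Meanwhile $v$ advances by $nT_v+O(1)$. All growth rates on this horseshoe are therefore $(\ln\Lambda)/T_v+O(1/n)$.

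Next we vary $\alpha_c$ at fixed $M,Q,a,u$. We take $a\le0$ and $Q^2\le M^2/2$, which includes the charges used in Refs. [8,9]. Eq. (3) gives

$$
\chi\equiv\partial_{\alpha_c}\psi=\frac{2u^2\psi^2}{s}>0,\qquad
w\equiv-\frac{\vartheta s}{2s}=\frac{1-s}{s}\Big(1+\frac{V^2}{\psi}\Big)>0 .
$$

Using $V^2=\vartheta\psi/2=(\psi-Mu)/s$, we find

$$
\partial_{\alpha_c}V^2=\chi\Big(1+\frac{2V^2}{\psi}+w\Big)>w\chi,
$$

$$
X=\frac{Mu}{s}-2V^2\,\frac{1-s}{s}-2wV^2>-4wV^2 .
$$

Thus $V$ increases with $\alpha_c$, and the denominator in Eq. (21) does not increase. Since $\partial_{\alpha_c}D=-\chi$, the numerator obeys

$$
\begin{aligned}
\partial_{\alpha_c}\big[4V^2(V+|a|u)^2-DX\big]&\ge8V^2\partial_{\alpha_c}V^2+\chi X+\tfrac12D(\vartheta^2-2\vartheta)\chi\\
&>4wV^2\chi+\tfrac12D(\vartheta^2-2\vartheta)\chi .
\end{aligned}\tag{22}
$$

It remains to check the sign of the last term. The condition $m^2=1-\psi-V^2+2aVu>0$ and Lemma 1 give $Mu<\psi<1$. Hence $Q^2u<M/2$, and

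$$
t\equiv\frac{Q^2u}{2M-Q^2u}<\frac13 .
$$

Because $0<s<1$, Eq. (3) is solved by the convergent series

$$
\psi=\sum_{j\ge0}C_j(2\alpha_c)^jS_j,\qquad S_j=u^{3j+1}(2M-Q^2u)^{j+1},
$$

where $C_j>0$ are the Catalan numbers. Put $e_j=3j+1-(j+1)t$. Using $\vartheta t=t(1+t)$,

$$
(\vartheta^2-2\vartheta)S_j=\big[e_j(e_j-2)-(j+1)\,t(1+t)\big]S_j .
$$

For $j\ge1$ we have $e_j\ge(8j+2)/3\ge10/3$. The bracket is therefore at least $\frac49(8j+2)-\frac49(j+1)>0$. Only terms with $j\ge1$ contribute to $\chi$, so $(\vartheta^2-2\vartheta)\chi>0$. The right side of Eq. (22) is positive, and we have proved the following.

**Theorem 2.** *Assume $\alpha_c>0$ and (H).*

*(i) For every $u_c$ admitted in Theorem 1 and every $\delta>0$, there is a horseshoe of bound timelike geodesics whose positive Lyapunov exponents, per unit Killing time, all lie within $\delta$ of the value $\lambda$ in Eq. (21).*

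*(ii) If $a\le0$ and $Q^2\le M^2/2$, then $\partial\lambda/\partial\alpha_c>0$ at fixed $M,Q,a,u_c$, for every $u_c\in(u_I,u_b)$.*

## 5. Conclusion and Discussion:

We have studied free fall around the rotating black hole corrected by the type A conformal anomaly. The Poincaré section contains a horseshoe for every nonzero spin and every positive anomaly coefficient, for both senses of rotation. The enhancement of chaos observed for trapped particles in Ref. [8] thus has a stronger counterpart: the anomaly turns an integrable geodesic flow into a chaotic one. For counter-rotating orbits with $Q^2\le M^2/2$, it also raises the limiting Lyapunov exponent of the chaotic orbits at a given whirl radius.

The proof gives the horizon a precise role. The chaotic orbits need not come close to it. Their reflection amplitude is nevertheless prevented from vanishing by the number $4B(u_h)/d^2$, which measures the angular dependence of $\Delta$ at the horizon.

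The results have limits. We take the metric of Ref. [7] as given, with its Kerr–Schild ansatz and without the type B anomaly, and we neglect radiation reaction. We prove that chaotic orbits exist, but not that they fill a positive volume of phase space. For weak anomaly, Eqs. (4) and (8) give $|\beta|=O(\alpha_ca^2/M^4)$ on a given loop. This is extremely small for an astrophysical black hole if $\alpha_c$ is of Planck size, so we make no claim of detectability.

Two extensions are natural. The first is to photons, whose loops pass through infinity and are not covered by Theorem 1. The second is to follow an inspiral through the chaotic layer, which lies at the separatrix between bound and plunging motion, and to determine how the waveforms of Ref. [11] are affected.
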